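\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.4in]{geometry}

\title[Self-Dual Codes and the Eventown Problem Modulo $3$]
 {Information Sets of Self-Dual Codes \\ and the Eventown Problem Modulo $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\newcommand\C{\mathbb{C}}
\newcommand\F{\mathbb{F}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\fam{\mathcal{F}}
\DeclareMathOperator\wt{wt}
\DeclareMathOperator\rk{rk}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We show that a family of subsets of an $n$-element set whose sizes and
pairwise intersection sizes are all divisible by~$3$ has at most
$(32/3)^{n/8}<1.345^n$ members.  This is exponentially smaller than the
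bound $2^{n/2}$ given by Frankl and Odlyzko in 1983.  The proof rests on a
structure theorem, which we derive from Lov\'asz's matroid parity formula:
the coordinates of any ternary self-dual code can be split into four blocks,
any two of which form an information set.  We then apply a version of this
theorem to binary codes, and conclude that for every modulus $\ell\geq 3$ the
corresponding families have at most $(7/5)^n$ members.  Thus $2$ is the only
modulus for which the Eventown bound $2^{n/2}$ has the correct exponential
order.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A classical application of linear algebra connects families of sets having
even intersections with self-dual binary codes.  (See for
instance~\cite{BabaiFrankl}.)  For an integer $\ell\geq 2$, call a family
$\fam$ of subsets of $\{1,\ldots,n\}$ an \emph{$\ell$-eventown} if
\begin{equation}\label{eq:eventown}
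|X\cap Y|\equiv 0 \bmod \ell \qquad\text{for all } X,Y\in\fam,
\end{equation}
and let $m(n,\ell)$ be the largest size of such a family.\footnote{
  We allow $X=Y$ in \eqref{eq:eventown}, whereas \cite{FranklOdlyzko}
  imposes the condition only for $X\neq Y$.  The two maxima differ by
  $O_\ell(n)$, because the members whose size is not divisible by~$\ell$
  obey the Oddtown bound modulo~$\ell$ (see \cite{BabaiFrankl}).
  Hence the choice does not affect \eqref{eq:gamma}.}
Berlekamp~\cite{Berlekamp} and Graver~\cite{Graver} proved that
$m(n,2)=2^{\lfloor n/2\rfloor}$.  Placing two families on disjoint ground
sets and taking all unions gives $m(n+n',\ell)\geq m(n,\ell)\,m(n',\ell)$.
Each modulus therefore has a growth rate
\begin{equation}\label{eq:gamma}
\gamma_\ell:=\lim_{n\to\infty} m(n,\ell)^{1/n}=\sup_{n\geq1} m(n,\ell)^{1/n},
\end{equation}
and $\gamma_2=\sqrt2$.

The problem of determining $\gamma_\ell$ for $\ell\geq3$ goes back to Frankl
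and Odlyzko~\cite{FranklOdlyzko}.  They showed that a Hadamard matrix of
order $4\ell$ yields $\gamma_\ell\geq(8\ell)^{1/(4\ell)}$, and proved
\begin{equation}\label{eq:FO}
\gamma_\ell\leq\min\bigl(\sqrt2,\ 2^{h(1/(2\ell))}\bigr),
\end{equation}
where $h$ is the binary entropy function.  The second term in \eqref{eq:FO}
comes from counting distances, and is the smaller one only for $\ell\geq5$.
For the first open modulus their results read
\begin{equation}\label{eq:FO3}
1.303\ldots=24^{1/12}\leq\gamma_3\leq\sqrt2=1.414\ldots.
\end{equation}
Later work has treated uniform families
\cite{FranklTokushige,CherkashinProzorov}, conditions on intersections of
many sets~\cite{GST}, and spectral proofs of the Eventown
bound~\cite{AntipovCherkashin}.  To our knowledge, however, \eqref{eq:FO3}
has not been improved, and it has remained open whether
$\gamma_3<\gamma_2$.  The bound $\sqrt2$ uses only the dimension of the
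ternary self-dual code that contains the family.  Some ternary codes that are
equivalent to their duals attain it, so an improvement must use the inner
product in a more essential way.

Here we answer this question by proving that
\begin{equation}\label{eq:main}
\gamma_3\leq(32/3)^{1/8}=1.344\ldots
\end{equation}
(Theorem~\ref{thm:three}).  On a logarithmic scale this removes more than
half of the gap in~\eqref{eq:FO3}.  The main step is to show that the
coordinates of every ternary self-dual code fall into four blocks, any two of
which form an information set (Theorem~\ref{thm:blocks}).  We express the
search for these blocks as a matroid parity problem.  The min--max formula of
Lov\'asz~\cite{Lovasz} then shows that the only obstruction comes from
self-dual codes of odd dimension, and there are none over~$\F_3$.  Given the
blocks, \eqref{eq:main} follows from Poisson summation and H\"older's
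inequality.  Over~$\F_2$ the obstruction does occur, but it can be controlled
well enough to give $\gamma_4<1.397$.  Altogether we obtain
\begin{equation}\label{eq:all}
m(n,\ell)\leq(7/5)^n\qquad\text{for all } n\geq1 \text{ and } \ell\geq3.
\end{equation}

We begin by recalling some facts about self-dual codes and their connection
with eventowns.  In the next section we prove the structure theorem for
information sets, working over an arbitrary field.  We then use information
sets to bound the sum of a product function over a self-dual code.  The last
two sections give the applications: first to the modulus~$3$, with
consequences for ternary codes and unimodular lattices, and then to the
larger moduli.

We do not determine $\gamma_3$.  In particular, it remains open whether the
Hadamard construction of~\cite{FranklOdlyzko} is optimal.

\section{Eventowns and Self-Dual Codes}\label{sec:prelim}

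\subsection{Preliminaries on Codes}

Let $\F$ be a field and $E=\{1,\ldots,n\}$.  A \emph{code of length~$n$} is a
subspace $C\subseteq\F^E$, and $C^\perp$ is its annihilator under the pairing
$(v,w)=\sum_i v_iw_i$.  The code is \emph{self-orthogonal} if
$C\subseteq C^\perp$ and \emph{self-dual} if $C=C^\perp$.  The weight
$\wt(v)$ of a word is the number of its nonzero coordinates.

For $Z\subseteq E$ we identify $\F^Z$ with the words supported in~$Z$.  We
write $C|_Z$ for the projection of $C$ to~$\F^Z$, and put
$C_Z:=C\cap\F^Z$.  Inside $\F^Z$, the dual of $C|_Z$ is $(C^\perp)_Z$.  We
call $Z$ an \emph{information set} of~$C$ if the projection $C\to\F^Z$ is
bijective.

Suppose that $C$ is self-dual of dimension $k=n/2$.  Then
\begin{equation}\label{eq:rank}
\dim C|_Z=|Z|-\dim C_Z .
\end{equation}
A set $Z$ of size~$k$ is an information set if and only if
$C_{E\setminus Z}=0$, and by \eqref{eq:rank} also if and only if $C_Z=0$.
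Hence the complement of an information set is again an information set.  No
coordinate vanishes identically on~$C$, since $C^\perp=C$ cannot contain a
unit vector.  Finally, after permuting coordinates we may choose a generator
matrix $(I\mid M)$.  Then $MM^{\mathsf T}=-I$, so
\begin{equation}\label{eq:det}
(\det M)^2=(-1)^k.
\end{equation}
Thus self-dual codes of odd dimension exist only if $-1$ is a square in~$\F$.

For any code $U$, let $\rk(U)$ denote the rank of the pairing restricted
to~$U$.  This rank vanishes exactly when $U$ is self-orthogonal.  It does not
increase on passing to a subcode, and it is additive over sums of codes with
disjoint supports.  If $U$ has a self-orthogonal subcode $U_0$, then a
suitable Gram matrix of $U$ has a square zero block of order $\dim U_0$, so
\begin{equation}\label{eq:gram}
\rk(U)\leq 2(\dim U-\dim U_0).
\end{equation}

\subsubsection*{Examples}
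The \emph{tetracode} $\{(a,b,a+b,a-b):a,b\in\F_3\}$ is self-dual, and any two
of its four coordinates form an information set.

The extended ternary Golay code is self-dual of length~$12$ and has $24$
words of weight~$12$.  Changing signs of coordinates, we may assume that it
contains the all-$1$s word.  It then has $24$ words in $\{0,1\}^{12}$, and
their supports form the $3$-eventown behind the lower bound
in~\eqref{eq:FO3}.

The code $\{(a,a):a\in\F_3^k\}$ has $2^k$ words in $\{0,1\}^{2k}$.  It is not
self-dual, but it differs from its dual only by signs of coordinates.  So no
saving on $2^k$ can follow merely from the fact that a code and its dual have
the same information sets and the same weight enumerator.

\subsection{The Codes of an Eventown}

We identify a subset of $E$ with its indicator vector.  By \eqref{eq:gamma},
in bounding $\gamma_\ell$ we may assume $4\mid n$ and ignore subexponential
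factors.  The following reductions are standard.

\begin{lemma}\label{lem:reduce}
Let $\fam$ be an $\ell$-eventown on $n$ points, with $4\mid n$.
\begin{enumerate}
\item For each prime $p\mid\ell$, the family $\fam$ is contained in a
self-dual code $C\subset\F_p^E$.
\item There is a subfamily $S\subseteq\fam$ with $|S|\geq|\fam|/2$ in which
all Hamming distances are multiples of~$2\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:eventown}, the span of $\fam$ in $\F_p^E$ is self-orthogonal.
Extend it to a maximal self-orthogonal code~$C$.  If $p=2$ then $C$ contains
the all-$1$s word.  Every word of $C^\perp$ is then orthogonal to itself, so
$C^\perp=C$ by maximality.  If $p$ is odd, choose $a,b\in\F_p$ with
$a^2+b^2=-1$.  The words $(1,0,a,b)$ and $(0,1,b,-a)$ span a self-dual code,
so self-dual codes of length~$n$ exist.  By Witt's theorem all maximal
self-orthogonal codes have the same dimension, and part~(1) follows.

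For part~(2), split $\fam$ into two classes according to $|X| \bmod 2\ell$.
Within either class, the distance $|X|+|Y|-2|X\cap Y|$ is divisible
by~$2\ell$.
\end{proof}

\section{Information Sets of Self-Dual Codes}\label{sec:blocks}

In this section we show that, when $-1$ is not a square, the property of the
tetracode noted above holds blockwise for every self-dual code.

\begin{theorem}\label{thm:blocks}
Let $\F$ be a field in which $-1$ is not a square, and let $C\subset\F^E$ be
a self-dual code of length~$n$.  Then $E$ can be partitioned into four sets
$P_1,P_2,P_3,P_4$ of size $n/4$ such that the union of any two of them is an
information set of~$C$.
\end{theorem}

We deduce this from Proposition~\ref{prop:sparse} below, which holds over
every field.  Until that deduction, $\F$ is arbitrary and $C\subset\F^E$ is
self-dual of dimension~$k$.

\subsection{Sparse Sets}

Call a set $A\subseteq E$ \emph{sparse} if
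\begin{equation}\label{eq:sparse}
3\dim C_Z\leq|Z|\qquad\text{for all } Z\subseteq A.
\end{equation}
By \eqref{eq:rank}, an equivalent condition is
\begin{equation}\label{eq:sparse2}
2|Z|\leq3\dim C|_Z\qquad\text{for all } Z\subseteq A.
\end{equation}
The definition is explained by the base packing theorem for matroids, which
for the column matroid of a code takes the following form.

\begin{theorem}[Edmonds \cite{Edmonds}]\label{thm:edmonds}
A code $D\subseteq\F^A$ has $t$ pairwise disjoint information sets if and
only if $t\dim D_Z\leq|Z|$ for all $Z\subseteq A$.
\end{theorem}

Thus $A$ is sparse exactly when $C_A$ has three disjoint information sets.
By \eqref{eq:sparse2}, a sparse set has at most $3k/2$ elements.  The next
result says that a large shortfall can occur only if $C$ nearly contains a
sum of many self-dual codes of odd dimension.

\begin{prop}\label{prop:sparse}
There exist a sparse set $A$ containing an information set of~$C$, pairwise
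disjoint sets $E_1,\ldots,E_r\subseteq E$ (with $r\geq0$), and self-dual
codes $L_a\subset\F^{E_a}$ of odd dimension, such that
\begin{equation}\label{eq:deficiency}
2|A|\geq 3k-r+2\mu,
\end{equation}
where $L:=L_1\oplus\cdots\oplus L_r$ and $\mu:=\dim L-\dim(L\cap C)$.
\end{prop}

\subsection{Reduction to Matroid Parity}

By a \emph{plane} we mean a two-dimensional subspace of a vector space.

\begin{theorem}[{Lov\'asz \cite{Lovasz}; see also
\cite[Chapter~11]{LovaszPlummer}}]\label{thm:lovasz}
Let $\mathcal H$ be a finite family of planes in a finite-dimensional vector
space $W$ over any field.  The largest number of members of $\mathcal H$
whose sum is direct equals
\begin{equation}\label{eq:lovasz}
\min\Bigl(\dim K+\sum_b\bigl\lfloor\tfrac12\dim W_b\bigr\rfloor\Bigr).
\end{equation}
Here the minimum is over all subspaces $K\subseteq W$ and all partitions of
$\mathcal H$ into classes $\mathcal H_b$, and $W_b$ is the image in $W/K$ of
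the span of~$\mathcal H_b$.
\end{theorem}

Let $V$ be the space of linear functionals on~$C$, and let $\lambda_i\in V$
be the nonzero functional $c\mapsto c_i$.  For $Z\subseteq E$ let $V(Z)$ be
the span of $\{\lambda_i:i\in Z\}$, so that $\dim V(Z)=\dim C|_Z$.  We apply
Theorem~\ref{thm:lovasz} in $W=V^3=V\oplus V\oplus V$.

\begin{lemma}\label{lem:parity}
There exist a sparse set $A$, a subspace $K\subseteq V^3$, and a partition of
$E$ into nonempty sets~$E_a$ such that
\begin{equation}\label{eq:parity}
|A|\geq\dim K+\sum_a\Bigl\lfloor\tfrac12
 \bigl(3\dim V(E_a)-\dim(K\cap V(E_a)^3)\bigr)\Bigr\rfloor .
\end{equation}
\end{lemma}

\begin{proof}
For each $i\in E$, the space $(\F\lambda_i)^3$ has the basis
$(\lambda_i,0,0)$, $(0,\lambda_i,0)$, $(0,0,\lambda_i)$.  Attach to~$i$ the
three planes spanned by two of these vectors.  Let $\mathcal H$ be the
resulting family, and let $\nu$ be the number~\eqref{eq:lovasz}.

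Choose $\nu$ planes of $\mathcal H$ whose sum is direct.  Two planes attached
to the same coordinate meet nontrivially, so the chosen planes are attached
to $\nu$ distinct coordinates.  Let $A$ be the set of these coordinates.  For
$Z\subseteq A$ the space $V(Z)^3$ contains a direct sum of $|Z|$ planes.
This gives \eqref{eq:sparse2}, so $A$ is sparse.

Now take $K$ and a partition attaining the minimum in \eqref{eq:lovasz}, with
as few classes as possible.  Since
$\lfloor(x+y-1)/2\rfloor\leq\lfloor x/2\rfloor+\lfloor y/2\rfloor$ for all
integers $x,y$, two classes with $W_b\cap W_{b'}\neq0$ could be merged
without increasing the sum.  Hence $W_b\cap W_{b'}=0$ whenever $b\neq b'$.

Let $T_i$ be the image of $(\F\lambda_i)^3$ in $W/K$.  If $\dim T_i=3$, then
the images of the three planes attached to~$i$ meet pairwise nontrivially, so
these planes belong to one class.  If $\dim T_i=2$, then one of the three
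planes maps onto~$T_i$.  In both cases $T_i\subseteq W_b$ for some~$b$, and
we group these coordinates~$i$ according to~$b$.  The image of $V(E_a)^3$ in
$W/K$ for such a group $E_a$ lies in the corresponding~$W_b$.  Each remaining
coordinate has $\dim T_i\leq1$; we make it a part by itself, which
contributes $0$ to \eqref{eq:parity}.  The right-hand side of
\eqref{eq:parity} is therefore at most $\nu=|A|$.
\end{proof}

We next use an uncrossing argument to replace $K$ by a chain of subcodes
of~$C$.

\begin{lemma}\label{lem:chain}
With $A$ and the $E_a$ as in Lemma~\ref{lem:parity}, there are subcodes
$C^{(1)}\subseteq C^{(2)}\subseteq C^{(3)}\subseteq C$, of codimensions
$s_1,s_2,s_3$ in~$C$, such that
\begin{equation}\label{eq:chain}
|A|\geq s_1+s_2+s_3+
 \sum_a\Bigl\lfloor\frac{d_{a1}+d_{a2}+d_{a3}}2\Bigr\rfloor,
\qquad d_{au}:=\dim C^{(u)}|_{E_a}.
\end{equation}
\end{lemma}

\begin{proof}
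For $u=1,2,3$, let $K_u\subseteq V$ consist of the $u$-th components of those
elements of $K$ whose first $u-1$ components vanish.  Then
\begin{equation}\label{eq:uncross}
\dim K=\sum_{u=1}^3\dim K_u,
\qquad
\dim(K\cap U^3)\leq\sum_{u=1}^3\dim(K_u\cap U)
\end{equation}
for every subspace $U\subseteq V$.  The second relation follows by applying
the first to $K\cap U^3$.

Both relations survive when a pair $(K_u,K_v)$ is replaced by
$(K_u+K_v,\,K_u\cap K_v)$.  For the first this is the dimension formula.  For
the second, apply the dimension formula to $K_u\cap U$ and $K_v\cap U$, and
note that their sum lies in $(K_u+K_v)\cap U$.  Making this replacement for
$(u,v)=(1,2)$, $(1,3)$, $(2,3)$ in turn, we may assume that
$K_1\supseteq K_2\supseteq K_3$.

Let $C^{(u)}$ be the annihilator of $K_u$ in~$C$.  It has codimension
$s_u=\dim K_u$, and its space of linear functionals is $V/K_u$.  Hence
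$$
d_{au}=\dim V(E_a)-\dim\bigl(K_u\cap V(E_a)\bigr).
$$
Now \eqref{eq:chain} follows from \eqref{eq:parity} and \eqref{eq:uncross}
with $U=V(E_a)$.
\end{proof}

\subsection{Counting the Odd Parts}

It remains to bound the loss from rounding down in \eqref{eq:chain}.  This is
where we use the inner product.

\begin{proof}[Proof of Proposition~\ref{prop:sparse}]
Keep the notation of Lemma~\ref{lem:chain}.  The self-orthogonal code
$C^{(u)}$ is contained in
$$
N^{(u)}:=\bigoplus_a C^{(u)}|_{E_a}.
$$
Let $e_u$ be its codimension there, so that
\begin{equation}\label{eq:excess}
\sum_a d_{au}=k-s_u+e_u .
\end{equation}
Call a part $E_a$ \emph{odd} if $d_{a1}+d_{a2}+d_{a3}$ is odd, and let $q$ be
the number of odd parts.  By \eqref{eq:chain} and \eqref{eq:excess},
\begin{equation}\label{eq:twiceA}
2|A|\geq3k+\sum_{u=1}^3(s_u+e_u)-q.
\end{equation}

For every part we have $d_{a1}\leq d_{a2}\leq d_{a3}$.  By
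\eqref{eq:excess}, the number of parts with $d_{a1}<d_{a3}$ is at most
\begin{equation}\label{eq:type1}
\sum_a(d_{a3}-d_{a1})=s_1-s_3+e_3-e_1 .
\end{equation}
For each other odd part, the three codes $C^{(u)}|_{E_a}$ coincide with a
single code $L_a\subseteq\F^{E_a}$ of odd dimension.  Write $L_a^\perp$ for
its dual in $\F^{E_a}$.  Then
\begin{equation}\label{eq:inclusions}
L_a\subseteq N^{(u)}
\quad\text{and}\quad
L_a^\perp\subseteq (C^{(u)})^\perp
\qquad(u=1,2,3).
\end{equation}
The code $(C^{(u)})^\perp$ contains the self-orthogonal code $C$ with
codimension~$s_u$.  Summing over these parts and using \eqref{eq:gram}, we
find
\begin{equation}\label{eq:type2}
\sum_a\rk(L_a)\leq\rk(N^{(1)})\leq2e_1,
\qquad
\sum_a\rk(L_a^\perp)\leq\rk\bigl((C^{(3)})^\perp\bigr)\leq2s_3 .
\end{equation}
If $\rk(L_a)=\rk(L_a^\perp)=0$ then $L_a$ is self-dual.  So by
\eqref{eq:type2} at most $2e_1+2s_3$ of the $L_a$ fail to be self-dual.

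Number the parts so that the self-dual ones among the $L_a$ are
$L_1,\ldots,L_r$.  Adding the last bound to \eqref{eq:type1} gives
$$
q\leq s_1+e_1+s_3+e_3+r,
$$
and \eqref{eq:twiceA} becomes
$$
2|A|\geq3k-r+s_2+e_2 .
$$
By \eqref{eq:inclusions} with $u=2$, the code $L=L_1\oplus\cdots\oplus L_r$
lies in both $N^{(2)}$ and $(C^{(2)})^\perp$.  The first of these contains
$C^{(2)}\subseteq C$ with codimension~$e_2$, and the second contains $C$ with
codimension~$s_2$.  Therefore $\mu\leq\min(e_2,s_2)$, which
proves~\eqref{eq:deficiency}.

Finally, if $V(A)\neq V$, adjoin to $A$ a coordinate $i$ with
$\lambda_i\notin V(A)$.  This preserves \eqref{eq:sparse2} and
\eqref{eq:deficiency}.  After finitely many such steps $A$ contains an
information set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
By \eqref{eq:det} there is no self-dual code of odd dimension over~$\F$, so
$r=\mu=0$ in Proposition~\ref{prop:sparse}.  We obtain a sparse set $A$ of
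size exactly $3k/2$, and $\dim C_A=k/2$ by~\eqref{eq:rank}.  By
Theorem~\ref{thm:edmonds}, $A$ is the disjoint union of three information
sets $P_1,P_2,P_3$ of~$C_A$.  Put $P_4=E\setminus A$.

Let $j\leq3$.  A word of $C$ that vanishes on $P_j\cup P_4$ lies in $C_A$ and
vanishes on~$P_j$, so it is zero.  Since $|P_j\cup P_4|=k$, this union is an
information set of~$C$.  The other three unions are the complements of these,
and hence are information sets too.
\end{proof}

\subsubsection*{Remark}
The hypothesis on $\F$ is necessary.  If $\iota\in\F$ satisfies
$\iota^2=-1$, then the code $\{(a,\iota a):a\in\F^k\}$ is self-dual.  Its
coordinates come in pairs, and no information set contains a whole pair.  But
in any partition into four blocks, each pair lies in the union of some two
blocks.

\section{Sums of Product Functions over Self-Dual Codes}\label{sec:sums}

Let $p$ be a prime.  For a function $f:\F_p\to\C$ with $\sum_x|f(x)|^2=2$,
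define
\begin{equation}\label{eq:ambiguity}
g_f(d,\xi):=\sum_{x\in\F_p}f(x+d)\overline{f(x)}\,e^{2\pi i\xi x/p},
\qquad
\theta(f):=\frac1{8p}\sum_{d,\xi\in\F_p}|g_f(d,\xi)|^3 .
\end{equation}
The Cauchy--Schwarz inequality gives $|g_f|\leq2$, and Parseval's identity
gives $\sum|g_f|^2=4p$.  Thus $\theta(f)\leq1$.

\begin{prop}\label{prop:sum}
Let $C\subset\F_p^E$ be self-dual of dimension~$k$, and let $A$ be a sparse
set of size $k+\kappa$ that contains an information set.  For $j\in E$ let
$f_j:\F_p\to\C$ satisfy $\sum_x|f_j(x)|^2=2$ and $\theta(f_j)\leq\theta$.
Then
\begin{equation}\label{eq:sum}
\Bigl|\sum_{c\in C}\prod_{j\in E}f_j(c_j)\Bigr|\leq2^k\theta^{\kappa/2}.
\end{equation}
\end{prop}

The use of H\"older's inequality across disjoint bases goes back to
Hal\'asz~\cite{Halasz}; see also Ferber, Jain, and Zhao~\cite{FJZ}.  Sums of
product functions over MDS codes were estimated with Poisson summation and
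the Cauchy--Schwarz inequality by Benhamouda, Degwekar, Ishai, and
Rabin~\cite{BDIR}.  Our proof combines these devices, with the sparse set
taking the place of the MDS property.

\begin{proof}[Proof of Proposition~\ref{prop:sum}]
Put $J=E\setminus A$ and $D=C_A\subseteq\F_p^A$.  Then $|J|=k-\kappa$, and
$\dim D=\kappa$ by \eqref{eq:rank}.  Let $\Sigma$ be the sum in
\eqref{eq:sum}, and for $y\in\F_p^J$ define
$$
F(y):=\sum_{c\in C,\ c|_J=y}\ \prod_{j\in A}f_j(c_j).
$$
Then $\Sigma=\sum_yF(y)\prod_{j\in J}f_j(y_j)$.  Two words of $C$ agree on
$J$ exactly when their difference lies in~$D$.  The Cauchy--Schwarz
inequality therefore gives
\begin{equation}\label{eq:CS}
|\Sigma|^2\leq2^{k-\kappa}\sum_y|F(y)|^2
=2^{k-\kappa}\sum_{d\in D}\sum_{c\in C}\prod_{j\in A}
 f_j(c_j+d_j)\overline{f_j(c_j)} .
\end{equation}

Because $A$ contains an information set, projection to $A$ maps $C$
bijectively onto the dual of $D$ in~$\F_p^A$.  The indicator function of this
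dual is $x\mapsto p^{-\kappa}\sum_{\xi\in D}e^{2\pi i(\xi,x)/p}$.
Substituting this into \eqref{eq:CS}, we obtain
\begin{equation}\label{eq:poisson}
|\Sigma|^2\leq2^{k-\kappa}p^{-\kappa}
 \sum_{d,\xi\in D}\prod_{j\in A}|g_{f_j}(d_j,\xi_j)| .
\end{equation}

By Theorem~\ref{thm:edmonds}, the code $D$ has disjoint information sets
$P_1,P_2,P_3\subseteq A$.  For $u=1,2,3$ let
$G_u(d,\xi)=\prod_{j\in P_u}|g_{f_j}(d_j,\xi_j)|$.  As $(d,\xi)$ runs over
$D\times D$, its projection runs exactly once over
$\F_p^{P_u}\times\F_p^{P_u}$.  Hence
$$
\sum_{d,\xi\in D}G_u(d,\xi)^3=\prod_{j\in P_u}8p\,\theta(f_j)
\leq(8p\theta)^\kappa ,
$$
and H\"older's inequality gives $\sum G_1G_2G_3\leq(8p\theta)^\kappa$.  At
the remaining $k-2\kappa$ coordinates of $A$ we use $|g_{f_j}|\leq2$.  Then
\eqref{eq:poisson} yields
$$
|\Sigma|^2\leq2^{k-\kappa}\,p^{-\kappa}\,2^{k-2\kappa}\,(8p\theta)^\kappa
=4^k\theta^\kappa,
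$$
which is \eqref{eq:sum}.
\end{proof}

\section{Eventowns Modulo $3$}\label{sec:three}

We can now prove our main result.

\begin{theorem}\label{thm:three}
For every $n$ we have $m(n,3)\leq(32/3)^{n/8}$.
\end{theorem}

It follows from a bound on the number of codewords in a box.

\begin{prop}\label{prop:box}
Let $C$ be a ternary self-dual code of length~$n$, and let $B_1,\ldots,B_n$
be two-element subsets of~$\F_3$.  Then
$$
|C\cap(B_1\times\cdots\times B_n)|\leq(32/3)^{n/8}.
$$
\end{prop}

\begin{proof}
Let $f$ be the indicator function of a two-element subset of~$\F_3$.  Then
$g_f(0,0)=2$.  For $\xi\neq0$, the number $g_f(0,\xi)$ is a sum of two
distinct cube roots of unity, so it has modulus~$1$.  For $d\neq0$, the sum
defining $g_f(d,\xi)$ has exactly one nonzero term, again of modulus~$1$.
Therefore
$$
\theta(f)=\frac{2^3+8}{24}=\frac23 .
$$
Since $-1$ is not a square in~$\F_3$, Proposition~\ref{prop:sparse} provides
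a sparse set of size $3n/4$ containing an information set, as in the proof of
Theorem~\ref{thm:blocks}.  Apply Proposition~\ref{prop:sum} to the indicator
functions of the~$B_j$, with $k=n/2$ and $\kappa=n/4$.  The resulting bound
is $2^{n/2}(2/3)^{n/8}=(32/3)^{n/8}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
If $4\mid n$, combine part~(1) of Lemma~\ref{lem:reduce} with
Proposition~\ref{prop:box}, taking each $B_j=\{0,1\}$.  The general case
follows because $m(n,3)^4\leq m(4n,3)$.
\end{proof}

The choice $B_j=\{1,-1\}$ has consequences for codes and lattices.  Recall
that a vector $w$ of an integral unimodular lattice $\Lambda$ is
\emph{characteristic} if $\langle w,v\rangle\equiv\langle v,v\rangle\bmod2$
for all $v\in\Lambda$.

\begin{cor}\label{cor:fullweight}
A ternary self-dual code of length $n$ has at most $(32/3)^{n/8}$ words of
weight~$n$.  An integral unimodular lattice $\Lambda\subset\R^n$ that
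contains $n$ pairwise orthogonal vectors of norm~$3$ has at most
$(32/3)^{n/8}$ characteristic vectors $w$ with $\langle w,w\rangle\leq n/3$.
\end{cor}

\begin{proof}
The first assertion is Proposition~\ref{prop:box} with $B_j=\{1,-1\}$.  For
the second, take the orthogonal vectors to be $\sqrt3$ times the unit
vectors.  Then $\Lambda=\{x/\sqrt3:x\in\Z^n,\ x\bmod3\in C\}$ for a ternary
self-dual code~$C$.  If $w=x/\sqrt3$ is characteristic then every $x_j$ is
odd.  Hence $\langle w,w\rangle\leq n/3$ forces $x\in\{1,-1\}^n$, and
distinct such $x$ reduce to distinct words of weight~$n$ in~$C$.
\end{proof}

\subsubsection*{Remark}
Measured per $12$ coordinates, the bounds \eqref{eq:FO3} are
$24\leq\gamma_3^{12}\leq64$, while Theorem~\ref{thm:three} gives
$\gamma_3^{12}\leq(32/3)^{3/2}<34.84$.

\section{Eventowns for Larger Moduli}\label{sec:larger}

\subsection{Counting Distances}

The second bound in \eqref{eq:FO} can be sharpened slightly by the averaging
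argument of Elias and Bassalygo~\cite{Bassalygo}.  We use Delsarte's
theorem~\cite{Delsarte} that a subset of $\{0,1\}^n$ with at most $s$
distinct nonzero distances has at most $\sum_{j\leq s}\binom nj$ elements.

\begin{prop}\label{prop:elias}
For $\ell\geq2$ and $0<\rho\leq1/2$ we have
\begin{equation}\label{eq:elias}
\log_2\gamma_\ell\leq1-h(\rho)+h(\rho/\ell).
\end{equation}
\end{prop}

\begin{proof}
Let $S$ be as in part~(2) of Lemma~\ref{lem:reduce}.  Averaging over centers,
we find a Hamming ball of radius $\rho n$ that contains at least
$2^{(h(\rho)-1)n-o(n)}|S|$ elements of~$S$.  The nonzero distances between
these elements are multiples of $2\ell$ not exceeding $2\rho n$, so there are
at most $\rho n/\ell$ of them.  By Delsarte's theorem the ball contains at
most $2^{h(\rho/\ell)n}$ elements of~$S$.
\end{proof}

Taking $\rho=3/8$ gives $\gamma_\ell<1.348$ for all $\ell\geq5$.  For
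$\ell=3$ the best choice is $\rho=1/3$, which gives only $\gamma_3\leq3/2$.
For $\ell=4$ the best choice gives about $1.408$, just below~$\sqrt2$.  In
this last case the results of Sections~\ref{sec:blocks} and~\ref{sec:sums} do
better.

\subsection{The Modulus $4$}

Over $\F_2$ the codes $L_a$ of Proposition~\ref{prop:sparse} can occur.  We
show that if many of them have length~$2$, then the family is small for a
different reason.

\begin{theorem}\label{thm:four}
Let $\beta=\log_2(4-2\sqrt2)=0.2284\ldots$.  Then
$$
\gamma_4\leq2^{(6+\beta)/(12+4\beta)}=1.3969\ldots.
$$
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:reduce}, it is enough to bound the size of a nonempty
subset $S$ of a binary self-dual code $C$, of dimension $k=n/2$, in which all
distances are multiples of~$8$.  Apply Proposition~\ref{prop:sparse} to~$C$.
Let $t$ be the number of $L_a$ of dimension~$1$, and put $x=t-2\mu$.  Since
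$L$ is self-orthogonal, $t+3(r-t)\leq\dim L\leq k$.  Hence
$r\leq(k+2t)/3$, and \eqref{eq:deficiency} gives
\begin{equation}\label{eq:kappa}
\kappa:=|A|-k\geq\frac{k-t}3+\mu\geq\frac{k-x}3 .
\end{equation}
We bound $|S|$ in two ways.

First let $\zeta=e^{\pi i/4}$, and consider the matrix
$\bigl(\zeta^{\wt(u+v)}\bigr)_{u,v\in C}$.  Its entries on $S\times S$ all
equal~$1$, so its operator norm is at least~$|S|$.  The characters of $C$
form an orthogonal basis of eigenvectors.  Hence for some $w\in\F_2^E$ we
have
$$
|S|\leq\Bigl|\sum_{c\in C}(-1)^{(w,c)}\zeta^{\wt(c)}\Bigr|
=\Bigl|\sum_{c\in C}\prod_{j\in E}f_j(c_j)\Bigr|,
$$
where $f_j(0)=1$ and $f_j(1)=(-1)^{w_j}\zeta$.  The four values of
$|g_{f_j}|$ are $2,0,\sqrt2,\sqrt2$, so
$\theta(f_j)=(2+\sqrt2)/4=2^{-\beta}$.  By Proposition~\ref{prop:sum}
and~\eqref{eq:kappa},
\begin{equation}\label{eq:first}
\log_2|S|\leq k-\frac\beta6(k-x).
\end{equation}

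Next let $R$ be the sum of the $L_a$ of dimension~$1$.  It has a basis
$b_1,\ldots,b_t$ of words of weight~$2$ with disjoint supports.  Since
$R\subseteq L$, we have $\dim(R\cap C)\geq t-\mu$, so $C$ meets at most
$2^{k-t+\mu}$ cosets of~$R$.  Fix $u\in S$, and let
$$
Y=\Bigl\{y\in\F_2^t:u+\sum_{a=1}^t y_ab_a\in S\Bigr\}.
$$
Then $0\in Y$, and $2\wt(y+y')\equiv0\bmod8$ for all $y,y'\in Y$.  Thus
$\wt(y)$, $\wt(y')$, and $\wt(y+y')$ are all multiples of~$4$, which implies
$(y,y')=0$.  So $Y$ spans a self-orthogonal code, and $|Y|\leq2^{t/2}$.
Summing over the cosets of~$R$ that meet~$S$, we obtain
\begin{equation}\label{eq:second}
\log_2|S|\leq k-t+\mu+\frac t2=k-\frac x2 .
\end{equation}

Adding $3$ times \eqref{eq:first} to $\beta$ times \eqref{eq:second}
eliminates~$x$, and leaves
$$
(3+\beta)\log_2|S|\leq\Bigl(3+\frac\beta2\Bigr)k .
$$
Since $k=n/2$, the theorem follows.
\end{proof}

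\begin{cor}\label{cor:all}
For all $n\geq1$ and $\ell\geq3$ we have $m(n,\ell)\leq(7/5)^n$.  In
particular, $\gamma_\ell=\sqrt2$ if and only if $\ell=2$.
\end{cor}

\begin{proof}
We have $m(n,\ell)\leq\gamma_\ell^n$ by \eqref{eq:gamma}.  The inequality
$\gamma_\ell<7/5$ follows from Theorem~\ref{thm:three} for $\ell=3$, from
Theorem~\ref{thm:four} for $\ell=4$, and from Proposition~\ref{prop:elias}
for $\ell\geq5$.
\end{proof}

\end{document}
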